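\documentclass[11pt,a4paper]{amsart}
\usepackage[top=3.2cm,bottom=3.8cm,left=3cm,right=2cm]{geometry}
\usepackage{amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sn}{\mathbb{S}^{n-1}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bs}{\bar\sigma}

\begin{document}
\begin{center}
{\large\bf The sharp Brunn-Minkowski exponent for the generalized Gaussian distribution on convex bodies and star bodies}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip 15pt

\begin{center}
\begin{minipage}{14cm}
{\bf Abstract:}
For all $n\ge2$ and $p\ge1$, we prove that the optimal Brunn-Minkowski exponent of the measure $e^{-|x|^p/p}dx$ on convex bodies in $\R^n$ containing the origin is
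$$
1-\frac{p}{n-1}\,\frac{\Gamma(\frac{n+p-2}{p})\Gamma(\frac np)}{\Gamma(\frac{n-1}{p})^2}.
$$
This closes the gap between the bounds of Xiong and Yang; the value was previously known for $p=1$ and $p=2$. The same number is shown to be the optimal exponent on star bodies, for every finite measure with a $p$-homogeneous convex potential. This is the sharp form of an inequality of Aishwarya and Rotem, and it is new even for the Gaussian measure. Only the set of smaller measure has to be star-shaped.
\end{minipage}
\end{center}

\vskip 20pt
\section{\bf Introduction}
\vskip 5pt

We work in $\R^n$, $n\ge2$, and all sets under consideration are nonempty. A finite Borel measure $\mu$ satisfies the \emph{Brunn-Minkowski inequality} with exponent $\alpha>0$ on a class of sets if
\begin{equation}\label{BM}
\mu(\lambda K+(1-\lambda)L)^\alpha\ge\lambda\mu(K)^\alpha+(1-\lambda)\mu(L)^\alpha
\end{equation}
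whenever $K,L$ belong to the class and $\lambda\in[0,1]$. The exponent $0$ stands for the limiting inequality $\mu(\lambda K+(1-\lambda)L)\ge\mu(K)^\lambda\mu(L)^{1-\lambda}$. A larger exponent gives a stronger statement, so one asks for the largest.

On the class of all Borel sets the answer is classical. The Lebesgue measure has exponent $\frac1n$, every measure $e^{-V}dx$ with a convex potential $V$ has exponent $0$ by the theorem of Pr\'ekopa \cite{Prekopa}, and Borell \cite{Borell} characterized the measures with a given exponent. See the survey \cite{Gardner}. For the standard Gaussian measure $\gamma_n$, a positive exponent is possible only if the position of the sets is restricted.

In 2010, Gardner and Zvavitch \cite{GZ} proposed the exponent $\frac1n$ for $\gamma_n$ on convex bodies \emph{containing the origin}. In 2013, Nayar and Tkocz \cite{NT} disproved this by translating a narrow planar cone. In 2021, Kolesnikov and Livshyts \cite{KL} obtained the exponent $\frac1{2n}$ on this class, and Eskenazis and Moschidis \cite{EM} obtained $\frac1n$ on \emph{origin-symmetric} convex bodies. Cordero-Erausquin and Rotem \cite{CR} extended the latter result to rotationally invariant log-concave measures. Its extension to all even log-concave measures follows, by \cite{LMNZ}, from the log-Brunn-Minkowski inequality, a proof of which was recently presented in \cite{OAI}. For non-symmetric Gaussian inequalities with a correction by barycenters, see \cite{Ammari} and the references there.

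Aishwarya and Rotem \cite{AR} found that convexity of the sets is not essential. They proved \eqref{BM} on \emph{star bodies} with
\begin{equation}\label{ARexp}
\alpha=\frac{p-1}{pn},
\end{equation}
provided that $d\mu=e^{-V}dx$, where $V$ is convex and $p$-homogeneous with $p>1$, that is, $V(tx)=t^pV(x)$ for $t>0$.

The basic example is the \emph{generalized Gaussian distribution} $\mu_p$, $p\ge1$, whose density is proportional to $e^{-|x|^p/p}$. Let $\alpha_p(n)$ be its largest exponent on convex bodies containing the origin, and put
\begin{equation}\label{qdef}
q_p(n)=1-\frac{p}{n-1}\,\frac{\Gamma(\frac{n+p-2}{p})\Gamma(\frac np)}{\Gamma(\frac{n-1}{p})^2}.
\end{equation}
In May 2026, Xiong and Yang \cite{XY} proved that
\begin{equation}\label{XYbounds}
\frac1n e^{\frac{(p-1)n}{p}}\Big(\frac{(p-1)n}{p}\Big)^{\frac np}\Gamma\Big(1-\frac np,\frac{(p-1)n}{p}\Big)\le\alpha_p(n)\le q_p(n),
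\end{equation}
where $\Gamma(\cdot,\cdot)$ is the upper incomplete gamma function; in particular, $\alpha_1(n)=0$. In August 2026, Yang \cite{Yang} settled the Gaussian case, $\alpha_2(n)=q_2(n)$. His proof uses the convexity of the bodies through the Reilly formula, and it uses $p=2$ through an expansion in Laguerre polynomials.

Our first result determines $\alpha_p(n)$ in the whole range.

\begin{theorem}\label{main}
If $n\ge2$ and $p\ge1$, then
$$
\alpha_p(n)=1-\frac{p}{n-1}\,\frac{\Gamma(\frac{n+p-2}{p})\Gamma(\frac np)}{\Gamma(\frac{n-1}{p})^2}.
$$
\end{theorem}

This follows from a stronger theorem, in which the measure need not be rotationally invariant or even, and the sets need not be convex.

\begin{theorem}\label{star}
Let $\mu$ be a finite Borel measure on $\R^n$ with density $e^{-V}$, where $V:\R^n\to[0,+\infty)$ is convex and $p$-homogeneous, $p>1$. If $K$ is a star body and $L$ is a Borel set with $\mu(L)\ge\mu(K)$, then for all $\lambda\in[0,1]$,
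$$
\mu(\lambda K+(1-\lambda)L)^{q_p(n)}\ge\lambda\mu(K)^{q_p(n)}+(1-\lambda)\mu(L)^{q_p(n)}.
$$
In particular, this holds for any two star bodies. For each such $\mu$, the exponent cannot be increased, even on convex bodies containing the origin.
\end{theorem}

Theorem \ref{star} replaces \eqref{ARexp} by the optimal value. For Gaussian star bodies in dimensions $n=2,3,4$, the exponents $\frac14,\frac16,\frac18$ of \cite{AR} become
$$
1-\frac2\pi\approx0.363,\qquad 1-\frac\pi4\approx0.215,\qquad 1-\frac8{3\pi}\approx0.151.
$$
The proof also determines the optimal exponent for densities $e^{-\phi(\|x\|)}$ with a smooth convex profile $\phi$ and an arbitrary gauge $\|\cdot\|$. See Theorem \ref{general}.

To prove the lower bound, we transport the normalized restriction of $\mu$ to $L$ optimally onto the radial projection of its normalized restriction to $K$, which is a measure on the sphere. The fibers of the transport map are half-lines. Each of them is parallel to the corresponding ray of $K$ and carries the same proportion of mass, so the Minkowski combination can be estimated fiber by fiber (Lemma \ref{decomp}). A rearrangement compares each fiber with a truncated cone (Lemma \ref{interval}), and a power series argument shows that the infinite cone is the worst one (Lemma \ref{key}).

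Reduction to needles is a well-known principle; see Lov\'asz and Simonovits \cite{LS} and, for a construction by optimal transport, Klartag \cite{Klartag}. Rays from the origin were used for the present problem, at the infinitesimal level, in \cite{XY,Yang}, and Lemma \ref{key} plays the role of Yang's one-dimensional analysis for $p=2$. The examples giving the upper bound are adapted from the cones of \cite{NT,XY}.

Section 2 fixes the notation and introduces a one-dimensional model. Theorems \ref{main} and \ref{star} are proved in Section 3. Section 4 compares $q_p(n)$ with the earlier exponents, and Section 5 treats general profiles and the role of the hypotheses.

\vskip 20pt
\section{\bf Preliminaries}
\vskip 5pt

Our reference for convex geometry is \cite{Schneider}. We write $B^n$ and $\Sn$ for the Euclidean unit ball and sphere, $x_+=\max\{x,0\}$, and $(x)_j=x(x+1)\cdots(x+j-1)$, with $(x)_0=1$. Let $\mathcal K_o^n$ be the class of compact convex sets with nonempty interior that contain the origin. As in \cite{AR,XY}, a \emph{star body} is a Borel set $K$ with $tK\subset K$ for all $t\in[0,1]$, and $\rho_K(\theta)=\sup\{r\ge0:r\theta\in K\}$. Minkowski combinations of Borel sets are analytic, hence Lebesgue measurable.

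Besides the area formula for Lipschitz maps \cite[3.2.5]{Federer}, we use three classical results.
\begin{itemize}
\item \emph{Pr\'ekopa's theorem} \cite{Prekopa}. Marginals of log-concave functions are log-concave.
\item \emph{Kantorovich duality} \cite[Theorem 5.10]{Villani}. Given probability measures on compact sets $L,S\subset\R^n$, there are a coupling $\pi$ of them and a continuous function $\psi$ on $L$ such that $\psi(y)+h(\theta)=\langle y,\theta\rangle$ for $\pi$-almost every $(y,\theta)$, where $h(\theta)=\max_{y\in L}(\langle y,\theta\rangle-\psi(y))$.
\item \emph{Alexandrov's theorem} \cite[Theorem 14.25]{Villani}. At almost every point, a convex function has a second-order Taylor expansion and its subdifferential has the corresponding first-order expansion.
\end{itemize}
We also recall that Euler's product gives, for positive numbers with $x_1+x_2=y_1+y_2$,
\begin{equation}\label{euler}
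\frac{\Gamma(x_1)\Gamma(x_2)}{\Gamma(y_1)\Gamma(y_2)}=\prod_{i=0}^{\infty}\frac{(y_1+i)(y_2+i)}{(x_1+i)(x_2+i)}.
\end{equation}

A \emph{gauge} $\|\cdot\|$ is the Minkowski functional of a convex body, not necessarily symmetric, with the origin in its interior. A \emph{profile} is a convex function $\phi:[0,+\infty)\to[0,+\infty)$ with $\phi(0)=0$ and $\phi\not\equiv0$, which is $C^2$ on $(0,+\infty)$. The function $\chi(r)=r\phi'(r)$ is then continuous and nondecreasing on $[0,+\infty)$. Throughout Sections 2 and 3,
\begin{equation}\label{mu}
d\mu=e^{-V}dx,\qquad V(x)=\phi(\|x\|).
\end{equation}
The measures in Theorem \ref{star} are of this form with $\phi(r)=r^p/p$. Indeed, $\{pV\le1\}$ is a closed convex neighborhood of the origin of finite volume, hence a convex body, and $(pV)^{1/p}$ is its gauge.

Let $Z$ be a positive random variable with $\mathbb P(Z>r)=e^{-\phi(r)}$. For an integer $k\ge1$ and $(a,b)$ in $\Omega=\{b\ge0,\ a+b>0\}$, define
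\begin{equation}\label{Fdef}
F_k(a,b)=k\int_{-a}^{b}(s+a)^{k-1}e^{-\phi(s_+)}ds=\E\big(\min\{Z,b\}+a\big)_+^k.
\end{equation}
This models the measure of a thin $k$-dimensional cone with apex at $-a$, truncated at $b$. By Pr\'ekopa's theorem, $F_k$ is log-concave. For $a\ge0$ and $b>0$, it is a polynomial in $a$ whose coefficients are $C^2$ functions of $b$. Second derivatives at $a=0$ refer to this polynomial.

Let $\beta_k$ be the largest number $\beta$ for which the inequality of $2\times2$ matrices
\begin{equation}\label{beta}
F_k\nabla^2F_k\le(1-\beta)\,\nabla F_k\otimes\nabla F_k
\end{equation}
holds at every point $(0,b)$, $b>0$. Log-concavity gives $\beta_k\ge0$. Since $F_1$ is concave and is affine in $a$ for $a\ge0$, we have $\beta_1=1$. Finally, put
\begin{equation}\label{Ndef}
N_k=\max_{1\le j\le k}\Big(\frac1{\beta_j}+k-j\Big)\in[k,+\infty].
\end{equation}

\vskip 20pt
\section{\bf Proof of the main results}
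\vskip 5pt

We show that $1/N_n$ is the optimal exponent of the measure \eqref{mu}, and that it equals $q_p(n)$ for the profile $r^p/p$.

\subsection{The one-dimensional model}
\

We begin with the only step that depends on the particular profile.

\begin{lemma}\label{key}
If $\phi(r)=r^p/p$ with $p\ge1$, then $\beta_n=1/N_n=q_p(n)$ for every $n\ge2$.
\end{lemma}

\begin{proof}
Test \eqref{beta} on the vector $(1,0)$ and let $b\to+\infty$. Since $\E Z^j=p^{j/p}\Gamma(1+j/p)$, we get
\begin{equation}\label{moments}
1-\beta_n\ge\frac{n-1}{n}\,\frac{\Gamma(1+\frac np)\Gamma(1+\frac{n-2}p)}{\Gamma(1+\frac{n-1}p)^2}=1-q_p(n).
\end{equation}
As $q_1(n)=0$, this settles the case $p=1$. Assume $p>1$, and set
$$
\sigma=\frac1p,\qquad \bs=1-\sigma,\qquad c=(n-1)\sigma,
$$
$$
\kappa=\frac1{1-q_p(n)}=\frac{\Gamma(c)\Gamma(c+1)}{\Gamma(c+\sigma)\Gamma(c+\bs)},\qquad
\tau=\frac{c\kappa}{c+\sigma}=\frac{\Gamma(1+c)^2}{\Gamma(1+c+\sigma)\Gamma(1+c-\sigma)}.
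$$
By \eqref{euler}, we have $\tau<1$ and
\begin{equation}\label{kappa}
\kappa=\prod_{i=0}^\infty\Big(1+\frac{\sigma\bs}{(c+i)(c+i+1)}\Big)\ge1+\frac{\sigma\bs}{c}.
\end{equation}

\textbf{Step 1.} Reduce $\beta_n\ge q_p(n)$ to a scalar inequality.

For $x\ge0$, let $U_x(y)=\sum_{j\ge0}y^j/(1+x)_j$. Comparing coefficients gives
\begin{equation}\label{ode}
yU_x'=(y-x)U_x+x.
\end{equation}
Hence $y^xe^{-y}U_x(y)=x\int_0^yt^{x-1}e^{-t}dt$ for $x>0$, while $U_0(y)=e^y$. It follows that
\begin{equation}\label{asym}
U_x(y)\sim\Gamma(1+x)\,y^{-x}e^y\quad\text{as }y\to+\infty,
\end{equation}
and that $\E\min\{Z,b\}^j=b^je^{-y}U_{j\sigma}(y)$, where $y=b^p/p$. Write $U=U_c$ and $U_\pm=U_{c\pm\sigma}$. At the point $(0,b)$,
$$
F_n=b^ne^{-y}U_+,\qquad \nabla F_n=nb^{n-1}e^{-y}\begin{pmatrix}U\\1\end{pmatrix},\qquad
\nabla^2F_n=npb^{n-2}e^{-y}\begin{pmatrix}cU_-&c\\c&c-y\end{pmatrix}.
$$
Since $\kappa p/n=\tau/c$, inequality \eqref{beta} with $\beta=q_p(n)$ says that
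$$
A=\begin{pmatrix}U^2&U\\U&1\end{pmatrix}-\frac{\tau U_+}{c}\begin{pmatrix}cU_-&c\\c&c-y\end{pmatrix}
$$
is positive semi-definite. The entry $A_{22}=1-\tau U_+(1-y/c)$ is positive, because $U_+\le(1-y/c)^{-1}$ when $y<c$. Moreover, $\det A=\frac{\tau}{c}U_+G$, where
$$
G=(y-c)X+c(2U-U_--\tau U_+),\qquad X=U^2-\tau U_+U_-.
$$
It therefore suffices to show that all Taylor coefficients of $G$ at $0$ are nonnegative.

\textbf{Step 2.} Derive a recurrence for the coefficients.

By \eqref{ode},
\begin{equation}\label{Xode}
yX'=2(y-c)X+c\Big(2U-\kappa U_--\kappa\frac{c-\sigma}{c+\sigma}U_+\Big),
\end{equation}
and consequently
$$
2G=yX'+c\big(2U-(2-\kappa)U_--\kappa U_+\big).
$$
Let $G_j,X_j,u_j,u_j^\pm$ be the coefficients of $y^j$ in $G,X,U,U_\pm$. Then $G_0=0$, and for $j\ge1$,
$$
g_j:=\frac{2G_j}{j}=X_j+\frac cj\big(2u_j-(2-\kappa)u_j^--\kappa u_j^+\big).
$$
Equation \eqref{Xode} reads
$$
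(j+2c)X_j-2X_{j-1}=c\Big(2u_j-\kappa u_j^--\kappa\frac{c-\sigma}{c+\sigma}u_j^+\Big).
$$
We also have $u_{j-1}=(c+j)u_j$, $u_{j-1}^\pm=(c\pm\sigma+j)u_j^\pm$, and
$$
\frac{j+2c}{j}-\frac{2(c+\varepsilon+j)}{j-1}=-1-\frac{2(c+j+j\varepsilon)}{j(j-1)},\qquad \varepsilon\in\{0,\pm\sigma\}.
$$
Combining these identities, we obtain for $j\ge2$ that
\begin{align*}
(j+2c)g_j-2g_{j-1}=-\frac{2c}{j(j-1)}\Big\{&2(c+j)u_j+\big[(\kappa-1)j(j-1)-(2-\kappa)(c+j\bs)\big]u_j^-\\
&-\kappa\,\frac{(c+j\sigma)(c+\sigma+j)}{c+\sigma}\,u_j^+\Big\}.
\end{align*}
The expression in braces equals $Y_j/(c)_j$, where
$$
Y_j=2c+\big[(\kappa-1)j(j-1)-(2-\kappa)(c+j\bs)\big]\frac{(c)_j}{(c+\bs)_j}-\kappa(c+j\sigma)\frac{(c)_j}{(c+\sigma)_j}.
$$

\textbf{Step 3.} Show that $Y_j\ge0$ for $j\ge1$.

Clearly $Y_1=0$. Put $r_j(x)=(c)_j/(c+x)_j$ and $h_j(x)=(c)_j/(c+x)_{j+1}$. From $r_{j+1}=(c+j)h_j$ and $r_j=(c+j+x)h_j$, we get
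\begin{align*}
(c+(j+1)x)\,r_{j+1}(x)-(c+jx)\,r_j(x)&=jx(1-x)\,h_j(x),\\
(j+1)j\,r_{j+1}(x)-j(j-1)\,r_j(x)&=j\big(2c+2j-(j-1)x\big)h_j(x).
\end{align*}
Thus
$$
\frac{Y_{j+1}-Y_j}{j}=\Big[(\kappa-1)\big(2c+2j-(j-1)\bs\big)-(2-\kappa)\sigma\bs\Big]h_j(\bs)-\kappa\sigma\bs\,h_j(\sigma).
$$
Now $2j-(j-1)\bs\ge j+1$, and since $h_j$ is decreasing,
$$
h_j(\sigma)=\Big(1+\frac{j+1}{c+\sigma}\Big)h_j(1+\sigma)\le\Big(1+\frac{j+1}{c+\sigma}\Big)h_j(\bs).
$$
Therefore
$$
\frac{Y_{j+1}-Y_j}{j\,h_j(\bs)}\ge2\big[(\kappa-1)c-\sigma\bs\big]+\frac{j+1}{c+\sigma}\big[(\kappa-1)(c+\sigma^2)-\sigma\bs\big].
$$
Both brackets are nonnegative by \eqref{kappa}.

\textbf{Step 4.} Show that $G_j\ge0$.

By Steps 2 and 3, the sequence $2^{-j}(1+2c)_j\,g_j$, $j\ge1$, is nonincreasing. Suppose one of its terms is negative. Then there is $\delta>0$ such that $G_j\le-\delta j2^j/(1+2c)_j$ for all large $j$. So, for $y>0$, $G(y)$ is at most a polynomial minus $2\delta y\,U_{2c}'(2y)$. By \eqref{ode} and \eqref{asym},
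$$
\limsup_{y\to+\infty}y^{2c-1}e^{-2y}G(y)<0.
$$
However, \eqref{asym} and the definition of $\tau$ give $X=o(y^{-2c}e^{2y})$, and hence $G=o(y^{1-2c}e^{2y})$. This contradiction proves $G_j\ge0$. Together with \eqref{moments}, we obtain $\beta_n=q_p(n)$.

\textbf{Step 5.} Compute $N_n$.

Let $e_0=0$ and $e_k=\Gamma(k\sigma+\bs)/\Gamma(k\sigma)$ for $k\ge1$. We have shown that $\beta_k=1-e_{k-1}/e_k$ for all $k\ge1$. The beta integral and an integration by parts give
$$
\frac{\Gamma(x+\bs)}{\Gamma(x)}=\frac{x}{\Gamma(\sigma)}\int_0^{+\infty}\frac{e^{-xt}\,dt}{(e^t-1)^{\bs}}
=\frac{\bs}{\Gamma(\sigma)}\int_0^{+\infty}\frac{(1-e^{-xt})e^t}{(e^t-1)^{1+\bs}}\,dt.
$$
So $(e_k)_{k\ge0}$ is increasing and concave. For $k\ge2$, it follows that
$$
\frac1{\beta_k}=1+\frac{e_{k-1}}{e_k-e_{k-1}}\ge1+\frac{e_{k-1}}{e_{k-1}-e_{k-2}}=1+\frac1{\beta_{k-1}}.
$$
Hence $N_n=1/\beta_n$.
\end{proof}

We return to a general profile. Until the end of Section \ref{lower}, assume $N_n<+\infty$ and write
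$$
\alpha=\frac1{N_n}\in\Big(0,\frac1n\Big],\qquad F=F_n.
$$
The next lemma carries \eqref{beta} from the line $a=0$ to the whole quadrant.

\begin{lemma}\label{quadrant}
The function $F^\alpha$ is concave on $\Omega\cap\{a\ge0\}$.
\end{lemma}

\begin{proof}
We prove by induction on $k\le n$ that $F_k^{1/N_k}$ is concave there. This is clear for $k=1$. Let $k\ge2$, and write $H=F_k$, $W=\partial_aH=kF_{k-1}$, $\Lambda=1-1/N_k$ and $\gamma=2-1/\Lambda$. Subscripts $\xi,\zeta\in\R^2$ denote directional derivatives. Since $N_k\ge N_{k-1}+1$, we have $1-1/N_{k-1}\le\gamma$, so the induction hypothesis gives $WW_{\xi\xi}\le\gamma W_\xi^2$.

Fix $b>0$, and consider the symmetric bilinear forms
$$
Q_a(\xi,\zeta)=\Big(\Lambda\frac{H_\xi H_\zeta}{H}-H_{\xi\zeta}\Big)(a,b),\qquad a\ge0.
$$
We must show that $Q_a\ge0$, and we know that $Q_0\ge0$ because $1/N_k\le\beta_k$. Let $e=(1,0)$, $u=H_\xi/H$ and $w=W_\xi/W$. Then $Q_a(\xi,e)=W(\Lambda u-w)$, and
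$$
(\partial_aQ_a)(\xi,\xi)\ge W(2\Lambda uw-\Lambda u^2-\gamma w^2)=-2Q_a(\xi,e)\,l_a(\xi),
$$
where $l_a(\xi)=\frac12(u-\gamma w)$ is linear in $\xi$ and continuous in $a$. Hence $Q_a(\xi(a),\xi(a))$ is nondecreasing along every solution of the linear equation $\xi'(a)=l_a(\xi(a))\,e$. Such a solution exists on $[0,+\infty)$ with any prescribed value at any given $a$. Thus $Q_a\ge0$. The points with $b=0$ are covered by continuity.
\end{proof}

We also need an estimate when $a<0$, that is, when the cone misses the origin. Fix $R>0$, let $M_0=F(0,R)$, and define the decreasing function
$$
J(x)=\begin{cases}\ln(M_0/x),&0<x\le M_0,\\[2pt] \frac1\alpha\big((M_0/x)^\alpha-1\big),&x\ge M_0.\end{cases}
$$
Note that $F$ is $C^1$ on $\Omega$, with $\partial_bF=n(a+b)^{n-1}e^{-\phi(b)}$.

\begin{lemma}\label{tangent}
At every point $(a,b)\in\Omega$,
$$
-a\,\partial_aF+(R-b)\,\partial_bF\ge F\,J(F).
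$$
\end{lemma}

\begin{proof}
The left side is the derivative of $F$ at $(a,b)$ along the vector $(0,R)-(a,b)$. If $F(a,b)\le M_0$, the claim follows from the concavity of $\ln F$. If $F(a,b)\ge M_0$ and $a\ge0$, it follows from Lemma \ref{quadrant}.

Suppose $F(a,b)>M_0$ and $a<0$. Since $\phi$ is nondecreasing, $F(a,b)\le F(0,a+b)$. So there is $b'\in[R,a+b]$ with $F(0,b')=F(a,b)$. As $b'\le a+b\le b$ and $\phi$ is convex,
\begin{align*}
\frac{F}{\partial_bF}(a,b)&=\int_0^{a+b}\Big(1-\frac s{a+b}\Big)^{n-1}e^{\phi(b)-\phi(b-s)}ds\\
&\ge\int_0^{b'}\Big(1-\frac s{b'}\Big)^{n-1}e^{\phi(b')-\phi(b'-s)}ds=\frac{F}{\partial_bF}(0,b').
\end{align*}
Thus $\partial_bF(a,b)\le\partial_bF(0,b')$. Log-concavity gives $-a\,\partial_aF+(b'-b)\,\partial_bF\ge0$ at $(a,b)$. Hence the left side of the claim is at least
$$
(R-b')\,\partial_bF(a,b)\ge(R-b')\,\partial_bF(0,b')\ge F\,J(F),
$$
where the last inequality is the case already proved, at the point $(0,b')$.
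\end{proof}

\subsection{The lower bound}\label{lower}
\

By a \emph{needle} we mean a half-line $[s_0,+\infty)$ with a polynomial $P(s)=\prod_{i=1}^{n-1}(s+r_i)$, where $s_0+r_i\ge0$ for all $i$, and a continuous function $\eta\ge0$ such that
\begin{equation}\label{eta}
\eta(s+h)\le\eta(s)+h,\qquad s\ge s_0,\ h\ge0.
\end{equation}
Its \emph{weight} is $w=nPe^{-\phi(\eta)}$. The superadditivity of the geometric mean gives
\begin{equation}\label{Pgrowth}
P(s+h)^{\frac1{n-1}}\ge P(s)^{\frac1{n-1}}+h,\qquad\text{and hence}\qquad n\int_{s_0}^sP\le P(s)^{\frac n{n-1}}.
\end{equation}

First, we compare an interval on a needle with a model cone of the same mass.

\begin{lemma}\label{interval}
Let $I=[s_1,s_2]$, $s_0\le s_1<s_2$, be an interval on a needle, and let $M=\int_Iw$. Then
$$
\int_I\big(\chi(\eta)-n\big)w\,ds+R\,w(s_2)\ge M\,J(M).
$$
\end{lemma}

\begin{proof}
Put $b=\eta(s_2)$ and
$$
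u(r)=n\int_{I\cap\{\eta\le r\}}P,\qquad v(r)=u(r)^{\frac1n},\qquad r\ge0.
$$
By Fubini's theorem, $M=\E\,u(Z)$.

\textbf{Step 1.} Show that
\begin{equation}\label{vgrowth}
v(r')-v(r)\ge\min\{r',b\}-\min\{r,b\}\qquad\text{if }r<r'\text{ and }v(r)>0.
\end{equation}

Since $v$ is nondecreasing, we may assume $r<r'\le b$. Let $h=r'-r$, and let $s_*$ be the largest point of $I\cap\{\eta\le r\}$. By \eqref{eta}, $r'\le\eta(s_2)\le r+s_2-s_*$. So $(s_*,s_*+h]\subset I$, and $r<\eta\le r'$ on this interval. By \eqref{Pgrowth}, $v(r)\le P(s_*)^{1/(n-1)}$, and therefore $P(s_*+s)\ge(v(r)+s)^{n-1}$ for $s\ge0$. Thus
$$
u(r')\ge v(r)^n+n\int_0^h(v(r)+s)^{n-1}ds=(v(r)+h)^n.
$$

\textbf{Step 2.} Choose the cone.

Let $a_0=P(s_2)^{1/(n-1)}-b$. By \eqref{Pgrowth}, $v\le a_0+b$. Taking $r'$ large in \eqref{vgrowth}, we get $v(r)\le(\min\{r,b\}+a_0)_+$ for all $r$, so $M\le F(a_0,b)$. Choose $a\in(-b,a_0]$ with $F(a,b)=M$. Then
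\begin{equation}\label{cap}
\partial_bF(a,b)=n(a+b)^{n-1}e^{-\phi(b)}\le w(s_2).
\end{equation}

\textbf{Step 3.} Compare the integrals.

Let $\tilde v(r)=(\min\{r,b\}+a)_+$ and $\tilde u=\tilde v^n$. Denote by $du$ and $d\tilde u$ the compactly supported measures on $[0,+\infty)$ with distribution functions $u$ and $\tilde u$, and put
$$
D(r)=\int_{[0,r]}e^{-\phi}\,(du-d\tilde u)=\E\,(u-\tilde u)(\min\{Z,r\}).
$$
Let $r_*=\inf\{r:v(r)>\tilde v(r)\}\in[0,+\infty]$. Then $D\le0$ on $[0,r_*)$. By \eqref{vgrowth}, $v-\tilde v$ is positive and nondecreasing on $(r_*,+\infty)$. As $\tilde v$ is nondecreasing, so are $u-\tilde u$ and $D$ on this interval. Since $D$ is right-continuous and $D(+\infty)=M-F(a,b)=0$, we conclude that $D\le0$ everywhere.

Thus $e^{-\phi}du$ and $e^{-\phi}d\tilde u$ have the same mass, and the first stochastically dominates the second. Since $\chi$ is nondecreasing,
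\begin{align*}
\int_I(\chi(\eta)-n)w\,ds&=\int(\chi-n)e^{-\phi}du\ge\int(\chi-n)e^{-\phi}d\tilde u\\
&=n\int_{-a}^b(\chi(s_+)-n)(s+a)^{n-1}e^{-\phi(s_+)}ds=-a\,\partial_aF-b\,\partial_bF.
\end{align*}
The last equality is obtained by differentiating $F(ta,tb)=nt^n\int_{-a}^b(s+a)^{n-1}e^{-\phi(ts_+)}ds$ at $t=1$. Now add $R$ times \eqref{cap} and apply Lemma \ref{tangent}.
\end{proof}

Integrating this estimate gives the desired inequality on a single needle.

\begin{lemma}\label{needle}
Let $B$ be a compact subset of a needle. For $t\in(0,1]$, put
$$
B_t=B+\Big[0,\frac{1-t}{t}R\Big],\qquad f(t)=nt^n\int_{B_t}P(s)e^{-\phi(t\eta(s))}ds.
$$
If $f(1)\ge M_0$, then $f(t)^\alpha\ge(1-t)M_0^\alpha+tf(1)^\alpha$.
\end{lemma}

\begin{proof}
The function $f$ is positive and continuous on $(0,1]$. For $t<1$, the set $B_t$ is a finite union of disjoint nondegenerate compact intervals. Their number changes only when $\frac{1-t}{t}R$ equals the length of a gap of $B$, which happens finitely often on each compact subinterval of $(0,1)$. Between these times $f$ is $C^1$, the left endpoints are fixed, and the right endpoints have derivative $-R/t^2$.

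The functions $P_t(s)=t^{n-1}P(s/t)$ and $\eta_t(s)=t\eta(s/t)$ define a needle on $[ts_0,+\infty)$. Let $w_t$ be its weight. Let $I$ run over the components of $tB_t$, and put $M_I=\int_Iw_t$, so that $f(t)=\sum_IM_I$. By differentiation, Lemma \ref{interval} and the monotonicity of $J$,
$$
-tf'(t)=\sum_I\Big(\int_I(\chi(\eta_t)-n)w_t\,ds+R\,w_t(\max I)\Big)\ge\sum_IM_IJ(M_I)\ge f(t)J(f(t)).
$$

Define $\Psi(x)=\ln(x/M_0)$ for $x\le M_0$, and $\Psi(x)=\frac1\alpha((x/M_0)^\alpha-1)$ for $x\ge M_0$. This is an increasing $C^1$ function with $-xJ(x)\Psi'(x)=\Psi(x)$. Hence $t(\Psi\circ f)'\le\Psi\circ f$, so $\Psi(f(t))/t$ is nonincreasing. Therefore $\Psi(f(t))\ge t\Psi(f(1))\ge0$, which is the assertion.
\end{proof}

Next, we cut a set into needles whose directions have a prescribed distribution.

\begin{lemma}\label{decomp}
Let $L\subset\R^n$ be compact with $\mu(L)>0$, and let $g$ be a probability density on $\Sn$. For almost every $\theta\in\Sn$, there are a point $x_\theta\in\R^n$, a number $s_\theta$, and a polynomial $P_\theta(s)=\prod_{i=1}^{n-1}(s+r_i(\theta))$ with $s_\theta+r_i(\theta)\ge0$, such that
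\begin{equation}\label{balance}
\int_{s_\theta}^{+\infty}(1_Le^{-V})(x_\theta+s\theta)P_\theta(s)\,ds=\mu(L)g(\theta),
\end{equation}
and such that for every Borel function $f\ge0$ on $\R^n$,
\begin{equation}\label{disint}
\int_{\R^n}f\,dx\ge\int_{\Sn}\int_{s_\theta}^{+\infty}f(x_\theta+s\theta)P_\theta(s)\,ds\,d\theta.
\end{equation}
\end{lemma}

\begin{proof}
\textbf{Step 1.} Construct the transport map.

Apply Kantorovich duality to $\mu|_L/\mu(L)$ and $g\,d\theta$, obtaining $\pi$, $\psi$ and $h$. After subtracting a constant, we may assume $\psi<0$. Then $h$ extends to the convex $1$-homogeneous function
$$
h(z)=\max_{y\in L}\big(\langle y,z\rangle-\psi(y)|z|\big),\qquad z\in\R^n.
$$
For $y\in\R^n$ and $\theta\in\Sn$, define
$$
\Phi(y)=\max_{\theta'\in\Sn}\big(\langle y,\theta'\rangle-h(\theta')\big),\qquad C_\theta=\{y:\Phi(y)=\langle y,\theta\rangle-h(\theta)\}.
$$
If $y\in C_\theta$, then $\theta$ is a subgradient of the convex function $\Phi$ at $y$. So almost every $y$ lies in exactly one $C_\theta$, namely the one with $\theta=\nabla\Phi(y)$. Since $\Phi\le\psi$ on $L$, we have $y\in C_\theta$ for $\pi$-almost every $(y,\theta)$. Consequently, for Borel sets $E\subset\Sn$,
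\begin{equation}\label{push}
\mu\big(L\cap\{\nabla\Phi\in E\}\big)=\mu(L)\int_Eg\,d\theta.
\end{equation}

\textbf{Step 2.} Describe the fibers.

By homogeneity, the conclusion of Alexandrov's theorem holds for $h$ on a Borel set $\Theta\subset\Sn$ of full measure. For $\theta\in\Theta$, let $x_\theta=\nabla h(\theta)$. We have $\nabla^2h(\theta)\theta=0$; let $r_i(\theta)$ be the eigenvalues of $\nabla^2h(\theta)$ on $\theta^\perp$.

If $y\in C_\theta$ and $s=\Phi(y)$, then $z\mapsto h(z)+s|z|-\langle y,z\rangle$ is nonnegative and vanishes at $\theta$. The first and second order conditions for a minimum give $y=x_\theta+s\theta$ and $s+r_i(\theta)\ge0$. Moreover, $C_\theta$ is closed, contains $x_\theta$, and is preserved by adding positive multiples of $\theta$. Hence
$$
C_\theta=\{x_\theta+s\theta:s\ge s_\theta\}
$$
for some $s_\theta$ with $s_\theta+r_i(\theta)\ge0$.

\textbf{Step 3.} Change variables.

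The map $\nabla h|_\Theta$ is bounded, and it is differentiable relative to $\Theta$ at every point of $\Theta$. So $\Theta$ is the increasing union of the relatively closed sets
$$
\Theta_j=\{\theta\in\Theta:|\nabla h(\theta')-\nabla h(\theta)|\le j|\theta'-\theta|\text{ for all }\theta'\in\Theta\}.
$$
The map $(\theta,s)\mapsto x_\theta+s\theta$ is Lipschitz on each $\Theta_j\times[-j,j]$, and its Jacobian is $P_\theta(s)$ for $s\ge s_\theta$. The area formula, monotone convergence and the uniqueness in Step 1 give
$$
\int_E\int_{s_\theta}^{+\infty}f(x_\theta+s\theta)P_\theta(s)\,ds\,d\theta=\int_{\{\nabla\Phi\in E\}}f\,dx
$$
for all Borel sets $E\subset\Theta$. Taking $E=\Theta$ proves \eqref{disint}. Taking $f=1_Le^{-V}$ and using \eqref{push} proves \eqref{balance}.
\end{proof}

\begin{proposition}\label{lowerprop}
Suppose $N_n<+\infty$. If $K$ is a star body and $L$ is a Borel set with $\mu(L)\ge\mu(K)$, then \eqref{BM} holds with $\alpha=1/N_n$.
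\end{proposition}

\begin{proof}
We may assume that $t=1-\lambda\in(0,1)$. Write $K_t=(1-t)K+tL$.

\textbf{Step 1.} Reduce to compact sets of positive measure.

If $\mu(K)=0$, then $K_t\supset tL$ and $V(tx)\le V(x)$ give $\mu(K_t)^\alpha\ge t^{n\alpha}\mu(L)^\alpha\ge t\mu(L)^\alpha$. Otherwise, choose compact sets $K'\subset K$ and $L'\subset L$ whose measures are close to $\mu(K)$ and $\mu(L)$. Replace $K'$ by the compact star body $\bigcup_{0\le r\le1}rK'\subset K$, and then shrink it by a dilation so that its measure becomes $\min\{\mu(K'),\mu(L')\}$. This number is still close to $\mu(K)$. So we may assume that $K$ and $L$ are compact and $\mu(K)>0$.

\textbf{Step 2.} Match the rays of $K$ with needles of $L$.

Let
$$
\ell=\frac{\mu(L)}{\mu(K)}\ge1,\qquad m(\theta)=\int_0^{\rho_K(\theta)}r^{n-1}e^{-V(r\theta)}dr,
$$
and apply Lemma \ref{decomp} with $g=m/\mu(K)$. Fix a direction $\theta$ with $m(\theta)>0$ for which \eqref{balance} holds, and put $B(\theta)=\{s\ge s_\theta:x_\theta+s\theta\in L\}$ and $\omega=\|\theta\|$. By the triangle inequality for the gauge, the functions
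$$
P(s)=\omega^{n-1}P_\theta(s/\omega),\qquad \eta(s)=\|x_\theta+s\theta/\omega\|
$$
define a needle on $[\omega s_\theta,+\infty)$. In Lemma \ref{needle}, take $B=\omega B(\theta)$ and $R=\omega\rho_K(\theta)$. Then $M_0=n\omega^nm(\theta)$, and $f(1)=\ell M_0$ by \eqref{balance}. Hence
\begin{equation}\label{fiber}
t^n\int_{B(\theta)+[0,\frac{1-t}t\rho_K(\theta)]}e^{-V(t(x_\theta+s\theta))}P_\theta(s)\,ds\ge(1-t+t\ell^\alpha)^{\frac1\alpha}m(\theta).
\end{equation}
This is trivially true also when $m(\theta)=0$.

\textbf{Step 3.} Integrate over the directions.

For every $s$ in the domain of integration in \eqref{fiber}, the point $t(x_\theta+s\theta)$ belongs to $K_t$. Applying \eqref{disint} to the function $x\mapsto t^n(1_{K_t}e^{-V})(tx)$, we obtain
$$
\mu(K_t)\ge(1-t+t\ell^\alpha)^{\frac1\alpha}\int_{\Sn}m(\theta)\,d\theta=\big((1-t)\mu(K)^\alpha+t\mu(L)^\alpha\big)^{\frac1\alpha}.\qedhere
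$$
\end{proof}

\subsection{The upper bound}
\

For $\mu_p$, the upper bound is already contained in \eqref{XYbounds}. The following version applies to every gauge and every profile.

\begin{proposition}\label{upperprop}
If the measure \eqref{mu} satisfies \eqref{BM} on $\mathcal K_o^n$ with an exponent $\alpha>0$, then $N_n\le1/\alpha$.
\end{proposition}

\begin{proof}
We show that $1/\beta_k+n-k\le1/\alpha$ for each $k$. Applying \eqref{BM} to $\varepsilon K,\varepsilon L$ and letting $\varepsilon\to0$ yields \eqref{BM} for the Lebesgue measure. Concentric balls then give $\alpha\le1/n$, which is the case $k=1$. Let $2\le k\le n$ and $j=n-k$.

\textbf{Step 1.} Construct the bodies.

Take a basis $v_1,\dots,v_n$ with $\|v_1\|=1$. For $a\ge0$ and $b,l,\varepsilon>0$, let $K_\varepsilon(a,b,l)$ consist of the points $sv_1+\varepsilon\sum_{i\ge2}x_iv_i$ with
$$
-a\le s\le b,\qquad |x_i|\le s+a\ \ (2\le i\le k),\qquad |x_i|\le l\ \ (k<i\le n).
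$$
These bodies belong to $\mathcal K_o^n$. They have the form $-av_1+(a+b)A+lA'$ with convex sets $A,A'$ independent of $(a,b,l)$, so Minkowski combinations correspond to convex combinations of the parameters. As $\varepsilon\to0$, $\varepsilon^{1-n}\mu(K_\varepsilon(a,b,l))$ tends to a fixed positive multiple of
$$
H(a,b,l)=l^j\,k\int_{-a}^b(s+a)^{k-1}e^{-V(sv_1)}ds=l^j\big(F_k(a,b)+O(a^{k+1})\big).
$$
Thus $H^\alpha$ is concave on $\{a\ge0,\ b>0,\ l>0\}$.

\textbf{Step 2.} Expand to second order.

Since $k+1\ge3$, the functions $H$ and $l^jF_k$ agree to second order at $(0,b,1)$. Let $g=\ln F_k$. Concavity in the direction $(\xi,z)\in\R^2\times\R$ gives, at $(0,b)$,
$$
g_{\xi\xi}-jz^2+\alpha(g_\xi+jz)^2\le0.
$$
This holds first for $\xi_1\ge0$, and then for all $(\xi,z)$ by a change of sign. As $\alpha j<1$, we may choose $z=\alpha g_\xi/(1-\alpha j)$, which gives
$$
g_{\xi\xi}+\frac{\alpha}{1-\alpha j}\,g_\xi^2\le0.
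$$
This is \eqref{beta} with $\beta=\alpha/(1-\alpha j)$. Hence $1/\beta_k+j\le1/\alpha$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{star}]
For $\phi(r)=r^p/p$, Lemma \ref{key} gives $1/N_n=q_p(n)$, which is positive for $p>1$ by \eqref{kappa}. Theorem \ref{star} now follows from Propositions \ref{lowerprop} and \ref{upperprop}. Normalizing constants play no role in \eqref{BM}, so the choice $V(x)=|x|^p/p$ gives Theorem \ref{main} for $p>1$. For $p=1$, Proposition \ref{upperprop} excludes every positive exponent, while $\mu_1$ is log-concave. Thus $\alpha_1(n)=0=q_1(n)$.
\end{proof}

\vskip 20pt
\section{\bf Asymptotics of the exponent}
\vskip 5pt

By \eqref{kappa}, for all $n\ge2$ and $p>1$,
$$
q_p(n)\ge\frac{p-1}{pn-1}>\frac{p-1}{pn}.
$$
So Theorem \ref{star} strictly improves \eqref{ARexp} in every case. By \eqref{moments} and \eqref{euler},
\begin{equation}\label{product}
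q_p(n)=1-\frac{n-1}{n}\prod_{j=1}^\infty\Big(1-\frac1{(n-1+jp)^2}\Big)^{-1},
\end{equation}
which shows that the optimal exponent increases strictly with $p$. The leading terms of $q_p(n)$ were computed in \cite[Section 4]{XY}, and \eqref{product} supplies the next ones.

\subsection{Large dimension}
\

Fix $p>1$ and put $m=n-1$. By the Euler-Maclaurin formula, the logarithm of the product in \eqref{product} is $\frac1{pm}-\frac1{2m^2}+O(m^{-3})$. Hence
$$
q_p(n)=\frac{p-1}{pn}+\frac{p^2-1}{2p^2n^2}+O(n^{-3}).
$$
The lower bound in \eqref{XYbounds} equals $\frac{p-1}{pn}+\frac{p-1}{p^2n^2}+O(n^{-3})$ by \cite[Section 4.1]{XY}. So it differs from the true value by $\frac{(p-1)^2}{2p^2n^2}+O(n^{-3})$.

\subsection{Large degree of homogeneity}
\

Fix $n$. As $p\to+\infty$, the product in \eqref{product} is $1+\frac{\pi^2}{6p^2}+O(p^{-3})$. Hence
$$
q_p(n)=\frac1n-\frac{(n-1)\pi^2}{6np^2}+O(p^{-3}).
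$$

\vskip 20pt
\section{\bf Concluding remarks}
\vskip 5pt

\subsection{The optimal exponent for a general profile}
\

Propositions \ref{lowerprop} and \ref{upperprop} do not use homogeneity of the potential. Together with the log-concavity of $\mu$, which covers the case $N_n=+\infty$, they prove the following.

\begin{theorem}\label{general}
Let $d\mu=e^{-\phi(\|x\|)}dx$, where $\phi$ is a profile and $\|\cdot\|$ is a gauge on $\R^n$. Then the largest Brunn-Minkowski exponent of $\mu$ on star bodies and its largest exponent on convex bodies containing the origin are both equal to
$$
\min_{1\le k\le n}\frac{\beta_k}{1+(n-k)\beta_k},
$$
where $\beta_k$ is defined by \eqref{Fdef} and \eqref{beta}. In particular, they do not depend on the gauge.
\end{theorem}

For the Euclidean norm, this applies to every finite rotationally invariant log-concave measure with a positive density that is $C^2$ away from the origin.

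\subsection{The hypothesis on the smaller set}
\

The condition $\mu(L)\ge\mu(K)$ cannot be dropped from Theorem \ref{star} when $L$ is not a star body. Indeed, take $K=B^n$ and $L=x+B^n$, and let $|x|\to+\infty$. Then $\mu(\frac12K+\frac12L)\to0$ while $\mu(K)$ stays fixed, so \eqref{BM} fails for every $\alpha>0$.

\end{document}
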